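\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[Sharp rates for the first-order Euler scheme]{First-order Euler scheme for SDEs driven by fractional Brownian motions: sharp rates for all $H>\frac14$}
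\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified Euler scheme for equations driven by a fractional Brownian motion is known to converge when $H>\frac13$, and has been expected to diverge for smaller $H$. We prove that it converges for every $H\in(\frac14,\frac12)$. On this whole range the error is of order $n^{\frac12-2H}$ in every $L^p$, is of order $n^{\frac12-2H}\sqrt{\log n}$ almost surely, and satisfies a functional central limit theorem. For smooth data the weak error is of order $n^{1-4H}$, and we identify its leading coefficient. None of the three rates can be improved, and convergence fails for $H\le\frac14$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $B$ be an $m$-dimensional fractional Brownian motion (fBm) with Hurst parameter $\frac14<H<\frac12$. We study the approximation of the rough differential equation
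\begin{equation}\label{sde}
dy_t=b(y_t)\,dt+V_j(y_t)\,dB^j_t,\qquad t\in[0,T],\quad y_0\in\R^d,
\end{equation}
where repeated indices are summed from $1$ to $m$. The bound $H>\frac14$ is the one under which a multidimensional fBm has a canonical rough path lift \cite{CQ,FV}.

Set $h=T/n$, $t_k=kh$ and $V_{ij}=\partial V_j\,V_i$, where $\partial V_j$ is the Jacobian matrix of $V_j$. The modified Euler scheme starts at $y^n_0=y_0$, and for $t\in[t_k,t_{k+1}]$ it is given by
\begin{equation}\label{scheme}
y^n_t=y^n_{t_k}+b(y^n_{t_k})(t-t_k)+V_j(y^n_{t_k})(B^j_t-B^j_{t_k})+\tfrac12V_{jj}(y^n_{t_k})(t-t_k)^{2H}.
\end{equation}
It uses neither iterated integrals nor products of increments. The earlier work closest to ours falls into two groups.

\noindent\emph{(i)} Hu, Liu and Nualart \cite{HLN} introduced \eqref{scheme} and analyzed it for $H>\frac12$. For $\frac13<H<\frac12$, $b\in C^2_b$ and $V\in C^4_b$, Liu and Tindel \cite{LT} proved the almost sure rate $n^{\frac12-2H+\ka}$, for any $\ka>0$, and a central limit theorem for the error. For the same $H$, Aida and Naganuma \cite{AN1,AN2} linearized the error in $L^p$ along dyadic partitions, which gives $L^p$ rates. Still for $H>\frac13$, Le\'on, Liu and Tindel \cite{LLT} obtained the weak rate $n^{1-4H+\ka}$ and conjectured that the exponent $1-4H$ is optimal.

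\noindent\emph{(ii)} For $\frac14<H\le\frac13$, convergence is known for schemes which contain products of increments. The rate $n^{\frac12-2H+\ka}$ was proved for a third-order scheme in \cite{FR,BFRS}. Huang \cite{Hu} proved it for the second-order scheme of \cite{DNT}, when the coefficients are smooth enough. For the first-order scheme, the introduction of \cite{LT} asserts without proof that \eqref{scheme} is in general divergent in this range.

Our first result shows that this divergence does not occur. To state it, let $\Phi$ be the Jacobian of \eqref{sde} with respect to $y_0$, let $\Psi=\Phi^{-1}$, and let $\BB^{ij}_{st}=\int_s^t(B^i_u-B^i_s)\,dB^j_u$. Let $W=(W^{ij})$ be a Brownian motion independent of $B$, whose covariance matrix at time $1$ is
\[
\Sigma^{ij,i'j'}=\sum_{k\in\mathbb Z}\mathrm{Cov}\big(\BB^{ij}_{01},\BB^{i'j'}_{k,k+1}\big).
\]

\begin{theorem}\label{thm:main}
Let $\frac14<H<\frac12$, $b\in C^2_b$ and $V\in C^4_b$.

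\noindent\emph{(i)} For every $p\ge1$ we have $\big\|\sup_{t\le T}|y_t-y^n_t|\big\|_p\le K_p\,n^{\frac12-2H}$.

\noindent\emph{(ii)} Almost surely,
\begin{equation}\label{as}
\limsup_{n\to\infty}\ \frac{n^{2H-\frac12}}{\sqrt{\log n}}\ \sup_{t\le T}|y_t-y^n_t|<\infty .
\end{equation}

\noindent\emph{(iii)} The pair $(h^{\frac12-2H}(y-y^n),B)$ converges in law in $C([0,T])$, and with all moments, to $(U,B)$, where
\[
U_t=\Phi_t\int_0^t\Psi_sV_{ij}(y_s)\,dW^{ij}_s .
\]
\end{theorem}

The process $U$ is the variation of constants solution of $dU=\partial b(y)U\,dt+\partial V_j(y)U\,dB^j+V_{ij}(y)\,dW^{ij}$ with $U_0=0$. The hypotheses on $b$ and $V$ are those of \cite{LT}. Our second result is an expansion of the type found by Talay and Tubaro \cite{TT} for diffusions. We write $\phi_{st}$ for the flow of \eqref{sde}.

\begin{theorem}\label{thm:weak}
Let $\frac14<H<\frac12$ and $b,V,f\in C^\infty_b$. Then $\sup_{t\le T}|\E f(y^n_t)-\E f(y_t)|\le Kn^{1-4H}$. Moreover, for each $t\in[0,T]$,
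\begin{equation}\label{weak}
\lim_{n\to\infty}h^{1-4H}\big(\E f(y^n_t)-\E f(y_t)\big)=\int_0^t\E\big[\cL(f\circ\phi_{st})(y_s)\big]\,ds,
\end{equation}
where $\cL$ is a differential operator of order at most two which depends only on $H$ and $V$.
\end{theorem}

The operator $\cL$ is constructed in Section \ref{sec:weak}, and is given in closed form for $m=1$ in Remark \ref{rem:L}. Theorem \ref{thm:weak} requires more smoothness than \cite{LLT}, where $V$ and $f$ are only $C^4_b$. The rates and the range of $H$ in both theorems are best possible.

\begin{theorem}\label{thm:sharp}
\emph{(i)} In Theorem \ref{thm:main}, suppose that $V_{ij}(y_0)\ne0$ for some $i,j$. Then $n^{2H-\frac12}\|y_t-y^n_t\|_p$ has a positive limit for all $t>0$ and $p\ge1$.

\noindent\emph{(ii)} There are $b,V,f\in C_b^\infty$, with $m=1$, such that for all $H\in(\frac14,\frac12)$ the limit \eqref{weak} is nonzero at $t=T$ and the upper limit \eqref{as} is nonzero with positive probability.

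\noindent\emph{(iii)} For the same equation and $H\le\frac14$, the sequence $y^n_T$ does not converge in probability.
\end{theorem}

The proofs rest on four observations.

\noindent$(a)$ The $n$ third-order local errors have size $n^{-3H}$, which suggests the threshold $\frac13$. However, they are odd functionals of $B$, and they cancel. We measure such cancellations with a single bound on maximal correlations (Lemma \ref{lem:cor}), which makes it unnecessary to compute covariances of iterated integrals.

\noindent$(b)$ The scheme solves exactly a discrete equation driven by a third-level branched rough path in the sense of Gubinelli \cite{G}. This path is within $n^{\frac12-2H}$ of the lift of $B$.

\noindent$(c)$ We compare $y$ and $y^n$ by Davie's method \cite{D}, but only on intervals whose length is a small negative power of $n$. These intervals are then connected by the Jacobian of the exact equation. No bound on the Jacobian of the scheme is needed.

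\noindent$(d)$ For the weak error we conjugate the scheme by the exact flow. Gaussian integration by parts is then applied only to functionals of that flow, and only in directions of bounded variation.

Sections \ref{sec:rp} and \ref{sec:fbm} collect the deterministic and the Gaussian tools, and Section \ref{sec:sums} treats weighted sums. The error is linearized in Section \ref{sec:lin}. Theorems \ref{thm:main}, \ref{thm:weak} and \ref{thm:sharp} are proved in Sections \ref{sec:rate}, \ref{sec:weak} and \ref{sec:sharp} respectively.

\smallskip\noindent\textbf{Notation.}
We write $\delta f_{st}=f_t-f_s$ and $\delta R_{sut}=R_{st}-R_{su}-R_{ut}$. The \emph{grid} is $\{t_0,\dots,t_n\}$. We assume $h\le1$ and put $\ep=h^{2H-\frac12}$. For a small $\eta>0$ we set
\[
\ga=H-\eta,\quad \beta=\tfrac12-\eta,\quad \theta=4\ga\wedge(1+\ga),\quad \mu=(\theta-2H+\tfrac12)\wedge(2\ga+\beta),\quad\lambda=5\ga\wedge(1+2\ga).
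\]
Since $\frac14<H<\frac12$, we can fix $\eta$ so that $\ka:=\mu-1>0$, $\lambda>4H$ and $6\eta<2H-\frac12$. Then $\ga>\frac14$, $\ka<H$ and $h^\ga\le\ep h^\ka$.

The letter $K$ denotes a constant. The letter $G$ denotes a random variable $G\ge1$ which may depend on the meshes in use, but whose moments of every order are bounded uniformly in them. Both may change from line to line. We write $X=O(a)$ when $|X|\le Ga$, with one $G$ for all values of the time variables. By the Markov inequality and the Borel--Cantelli lemma, for all $a,q>0$,
\begin{equation}\label{G}
\mathbf 1_{\{G>n^a\}}=O(n^{-q}),\qquad\text{and almost surely $G\le n^a$ for all large $n$.}
\end{equation}

\section{Elements of rough paths theory}\label{sec:rp}

\subsection{Third-order Taylor maps}
Consider arrays $\bx=(x^0,x^i,x^{ij},x^{ijl},\tilde x^{ijl})$, where $x^0$ stands for time. The other entries are of level $1,2,3$ and $3$, and we put $|\bx|=\max\{|x^i|,|x^{ij}|^{1/2},|x^{ijl}|^{1/3},|\tilde x^{ijl}|^{1/3}\}$. The product $\mathbf v=\bx\star\bw$ is defined by
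\begin{gather*}
v^0=x^0+w^0,\qquad v^i=x^i+w^i,\qquad v^{ij}=x^{ij}+w^{ij}+x^iw^j,\\
v^{ijl}=x^{ijl}+w^{ijl}+x^{ij}w^l+x^iw^{jl},\qquad
\tilde v^{ijl}=\tilde x^{ijl}+\tilde w^{ijl}+x^ix^jw^l+x^iw^{jl}+x^jw^{il}.
\end{gather*}
A direct expansion shows that $\star$ is associative. It is the truncated product of branched rough paths \cite{G}. With $V_{ijl}=\partial V_l\,V_{ij}$ and $\tilde V_{ijl}=\frac12\partial^2V_l(V_i,V_j)$, set
\begin{align*}
\nu_\bx&=b\,x^0+V_ix^i+V_{ij}x^{ij}+V_{ijl}x^{ijl}+\tilde V_{ijl}\tilde x^{ijl},\\
C_{\bx,\bw}(z)&=\nu_\bx(z)+\nu_\bw(z+\nu_\bx(z))-\nu_{\bx\star\bw}(z).
\end{align*}

\begin{lemma}\label{lem:C}
Let $b\in C^2_b$ and $V\in C^4_b$. Suppose that $|\bx|,|\bw|\le\rho$ and $0\le x^0,w^0\le\sigma$, where $\sigma\le\rho^2\le1$. Then
\[
\|\nu_\bx\|_{C^2_b}\le K\rho,\qquad \|C_{\bx,\bw}\|_{C^1_b}\le K(\rho^4+\rho\sigma).
\]
The partial derivatives of $C_{\bx,\bw}(z)$ in the entries of $\bx$ and $\bw$ are bounded by $K\rho^2$ at level $2$, and by $K\rho$ at level $3$.
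\end{lemma}

\begin{proof}
The first bound is clear. Write $z'=z+\nu_\bx(z)$, $\nu_1=V_ix^i$ and $\nu_2=V_{ij}x^{ij}$, and evaluate functions at $z$ unless stated otherwise. Since $\partial V_{jl}V_i=V_{ijl}+2\tilde V_{ijl}$, we have
\begin{align*}
C_{\bx,\bw}={}&w^0\big[b(z')-b\big]+w^l\big[V_l(z')-V_l-\partial V_l(\nu_1+\nu_2)-\tfrac12\partial^2V_l(\nu_1,\nu_1)\big]\\
&+w^{jl}\big[V_{jl}(z')-V_{jl}-\partial V_{jl}\,\nu_1\big]+w^{ijl}\big[V_{ijl}(z')-V_{ijl}\big]+\tilde w^{ijl}\big[\tilde V_{ijl}(z')-\tilde V_{ijl}\big].
\end{align*}
By Taylor's formula, the $C^1_b$ norms of the five brackets are at most $K$ times $\rho$, $\rho^3+\sigma$, $\rho^2$, $\rho$ and $\rho$. This bounds $C_{\bx,\bw}$ and its derivatives in $\bw$. The derivative of the second bracket in $x^{ij}$ is $(\partial V_l(z')-\partial V_l)V_{ij}$, which is at most $K\rho$. Every other derivative of a bracket in an entry of $\bx$ of level $2$ or $3$ is at most $K$. This gives the remaining bounds.
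\end{proof}

Suppose that $\bx_{st}=\bx_{su}\star\bx_{ut}$, and abbreviate $\nu_{st}=\nu_{\bx_{st}}$ and $C_{sut}=C_{\bx_{su},\bx_{ut}}$. For any path $z$, the remainder $R_{st}=\delta z_{st}-\nu_{st}(z_s)$ satisfies
\begin{equation}\label{dR}
\delta R_{sut}=C_{sut}(z_s)+\nu_{ut}(z_u)-\nu_{ut}(z_u-R_{su}).
\end{equation}

\subsection{Discrete sewing}
We use \cite[Lemma 2.5]{LT} in the following form.

\begin{lemma}\label{lem:sew}
Let $R$ be a Banach space valued function of pairs of points of a partition $(t_k)$, and let $\alpha>1$. If $|\delta R_{suv}|\le M|v-s|^\alpha$ for all $s<u<v$ in an interval $[s_0,s_1]$ of the partition, then
\[
\Big|R_{s_0s_1}-\sum_{s_0\le t_k<s_1}R_{t_kt_{k+1}}\Big|\le K_\alpha M|s_1-s_0|^\alpha .
\]
\end{lemma}

It contains the discrete Young inequality. If $f$ and $g$ are H\"older continuous on the partition, with exponents $\alpha_1+\alpha_2>1$, then $|\sum_{s\le t_k<t}\delta f_{st_k}\delta g_{t_kt_{k+1}}|\le K\|f\|_{\alpha_1}\|g\|_{\alpha_2}|t-s|^{\alpha_1+\alpha_2}$.

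\section{Elements of fractional Brownian motion}\label{sec:fbm}

\subsection{The lift and the exact solution}
We take $B$ to be indexed by $\R$. Its iterated integrals $\BB^{ij},\BB^{ijl},\dots$ are the limits of those of its piecewise linear approximations, and an integral of order $q$ over $[s,t]\subset[0,T]$ is $O(|t-s|^{q\ga})$; see \cite[Chapter 15]{FV}. By Chen's relation and the identity $\BB^{ij}+\BB^{ji}=\delta B^i\delta B^j$, the array
\[
\bB_{st}=\big(t-s,\ \delta B^i_{st},\ \BB^{ij}_{st},\ \BB^{ijl}_{st},\ \BB^{ijl}_{st}+\BB^{jil}_{st}\big)
\]
satisfies $\bB_{st}=\bB_{su}\star\bB_{ut}$. From now on $\nu_{st}$ and $C_{sut}$ refer to $\bB$.

Let $\omega(s,t)=t-s+\|\bB\|_{1/\ga\text{-var};[s,t]}^{1/\ga}$, so that $\omega(s,t)=O(t-s)$. The theorem of Cass, Litterer and Lyons \cite[Section 6]{CLL} implies that for every $c>0$,
\begin{equation}\label{cll}
\text{$[0,T]$ splits into $N_c$ intervals on which $\omega\le c$, with $\E e^{aN_c}<\infty$ for all $a$.}
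\end{equation}

\begin{prop}\label{prop:exact}
Let $b\in C^2_b$ and $V\in C^4_b$. Then $\Phi$ and $\Psi$ are $O(1)$, and
\[
\delta y_{st}=\nu_{st}(y_s)+O(|t-s|^\theta),\qquad \Phi_t\Psi_s=\id+\partial\nu_{st}(y_s)+O(|t-s|^\theta).
\]
\end{prop}

\begin{proof}
Davie's estimates \cite{D}, \cite[Chapters 10 and 12]{FV} bound both remainders by $K\omega(s,t)^\theta$ when $\omega(s,t)\le c$ and $c$ is small. We recall why the exponent is $\theta$. By \eqref{dR} and Lemma \ref{lem:C}, the first remainder satisfies $|\delta R_{sut}|\le K\omega(s,t)^\theta+K\omega(s,t)^\ga|R_{su}|$. Sewing gives the bound for piecewise linear drivers, and it passes to the limit. This argument needs one derivative less than we have assumed. It therefore applies to the pair $(y,\Phi\Psi_s)$, started at $(y_s,\id)$, whose Taylor map is $(z,M)\mapsto(\nu_{st}(z),\partial\nu_{st}(z)M)$.

In particular $|\Phi_t\Psi_s-\id|\le\frac12$ when $\omega(s,t)\le c$. Thus $|\Phi|+|\Psi|\le K2^{N_c}$, which is $O(1)$ by \eqref{cll}. Finally, the bound $\omega(s,t)=O(t-s)$ gives the two expansions when $\omega(s,t)\le c$, and makes them trivial otherwise.
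\end{proof}

\subsection{Decorrelation of local functionals}
Let $\cF_{st}$ be the $\sigma$-field generated by the increments of $B$ inside $[s,t]$.

\begin{lemma}\label{lem:cor}
Let $s\in\R$ and $\tau>0$, and let $\xi_k\in L^2$ be centered and $\cF_{s+k\tau,s+(k+1)\tau}$-measurable. Then
\[
|\E[\xi_j\xi_k]|\le K(1+|j-k|)^{2H-2}\|\xi_j\|_2\|\xi_k\|_2,\qquad \Big\|\sum_k\xi_k\Big\|_2^2\le K\sum_k\|\xi_k\|_2^2 .
\]
\end{lemma}

\begin{proof}
The second bound follows from the first, since $2H-2<-1$. For the first we may take $s=0$, $\tau=1$ and $|j-k|\ge2$. The maximal correlation between the $\sigma$-fields generated by two jointly Gaussian spaces equals the maximal correlation between the spaces themselves \cite[Theorem 10.11]{J}. So it suffices to treat Wiener integrals of step functions. For a step function $\psi$ supported in $[0,1]$,
\[
\Big\|\int\psi\,dB^1\Big\|_2^2=\frac{H(1-2H)}2\iint_{\R^2}\frac{|\psi(u)-\psi(v)|^2}{|u-v|^{2-2H}}\,du\,dv\ge K^{-1}\|\psi\|_{L^2}^2\ge K^{-1}\|\psi\|_{L^1}^2,
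\]
as one sees by keeping only $v\in[1,2]$. If $\psi$ and $\psi'$ are supported in $[j,j+1]$ and $[k,k+1]$, the covariance of their integrals is $H(2H-1)\iint\psi(u)\psi'(v)|u-v|^{2H-2}du\,dv$. This is at most $K|j-k|^{2H-2}\|\psi\|_{L^1}\|\psi'\|_{L^1}$ in absolute value.
\end{proof}

We call a random variable \emph{polynomial} if it lies in the sum of the Wiener chaoses up to some fixed order. All $L^p$ norms are equivalent on such a sum. The next lemma plays the role of L\^e's stochastic sewing lemma \cite{Le}.

\begin{lemma}\label{lem:ssew}
For grid points $s<t$, let $Z_{st}$ be centered, polynomial and $\cF_{st}$-measurable. Suppose that
\[
\|Z_{t_kt_{k+1}}\|_2\le ah^{\frac12+H},\qquad\|\delta Z_{sut}\|_2\le a|t-s|^{\frac12+H},\qquad\delta Z_{sut}=O(a|t-s|^{\beta+\ga}).
\]
Then $\|Z_{st}\|_p\le K_pa|t-s|^{\frac12+H}$ for all $p$, and $Z_{st}=O(a|t-s|^{\beta+\ga})$.
\end{lemma}

\begin{proof}
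Let $S_l$ be the sum of $Z$ over the partition of $[s,t]$ by the points $s+j2^lh$. Then $S_l=Z_{st}$ once $2^lh\ge t-s$. The difference $S_{l+1}-S_l$ is a sum of at most $(t-s)/(2^lh)$ terms $\delta Z$, which belong to distinct cells of length $2^{l+1}h$. Lemma \ref{lem:cor} gives $\|S_{l+1}-S_l\|_2\le Ka|t-s|^{1/2}(2^lh)^H$, and likewise $\|S_0\|_2\le Ka|t-s|^{1/2}h^H$. Summing over $l$ proves the first claim.

Since $\beta+\ga<\frac12+H$, a union bound with $p$ large shows that $Z_{uv}=O(a|v-u|^{\beta+\ga})$ for all dyadic intervals $[u,v]=[j2^lh,(j+1)2^lh]$. Any grid interval is the union of two adjacent chains of dyadic intervals, each with strictly monotone lengths. We glue each chain starting from its shortest member, and then glue the two chains. The bound on $\delta Z$ shows that the errors form geometric series, and the second claim follows.
\end{proof}

\section{Weighted random sums}\label{sec:sums}

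\subsection{Upper-bound estimates}
Let $\xi$ be a centered, polynomial, $\cF_{01}$-measurable variable. We denote by $\xi_k$ the same functional of the fBm $h^{-H}(B_{t_k+h\,\cdot}-B_{t_k})$, and we put $\xi_{st}=\sum_{s\le t_k<t}\xi_k$. By Lemma \ref{lem:cor} and Kolmogorov's criterion,
\begin{equation}\label{xi}
\|\xi_{st}\|_p\le K_ph^{-\frac12}|t-s|^{\frac12},\qquad \xi_{st}=O(h^{-\frac12}|t-s|^\beta).
\end{equation}
Set $c_a(\xi)=\sum_{k\le-1}\E[\delta B^a_{k,k+1}\xi]$. The series converges by Lemma \ref{lem:cor}, and it vanishes if $\xi$ is an even functional of $B$.

A process $g$ with values in a Banach space is called \emph{controlled} if there are processes $g^1,\dots,g^m$ such that
\[
|g|+|g^a|=O(1),\qquad\delta g^a_{st}=O(|t-s|^\ga),\qquad\delta g_{st}-g^a_s\delta B^a_{st}=O(|t-s|^{2\ga}).
\]
The following estimate is a variant of results of Liu and Tindel \cite[Section 4]{LT}, \cite{LT2}.

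\begin{prop}\label{prop:sum}
Let $g$ be controlled, and set $\Gamma^a_{st}=\sum_{s\le t_k<t}(\delta B^a_{st_k}\xi_k-h^Hc_a(\xi))$. For grid points $s<t$ we have
\[
\|\Gamma_{st}\|_p\le K_ph^{-\frac12}|t-s|^{\frac12+H},\qquad\Gamma_{st}=O(h^{-\frac12}|t-s|^{\beta+\ga}),
\]
and
\begin{equation}\label{sum}
\sum_{s\le t_k<t}\big(g_{t_k}\xi_k-h^Hc_a(\xi)g^a_{t_k}\big)=g_s\xi_{st}+g^a_s\Gamma^a_{st}+O(h^{-\frac12}|t-s|^{2\ga+\beta}).
\end{equation}
In particular, the left-hand side of \eqref{sum} is $O(h^{-\frac12}|t-s|^\beta)$.
\end{prop}

\begin{proof}
Lemma \ref{lem:cor} gives $|\E[\delta B^a_{-j,0}\xi]-c_a(\xi)|\le K(1+j)^{2H-1}$. With $M=(t-s)/h$, it follows that
\[
|\E\Gamma_{st}|\le Kh^HM^{2H}\le Kh^HM^{\frac12+H}=Kh^{-\frac12}|t-s|^{\frac12+H}.
\]
Next, $\delta\Gamma^a_{sut}=\delta B^a_{su}\xi_{ut}$. By \eqref{xi}, Lemma \ref{lem:ssew} applies to $\Gamma-\E\Gamma$ with the constant $Kh^{-1/2}$, and the bounds on $\Gamma$ follow. The remainder $R$ in \eqref{sum} vanishes on consecutive grid points, and
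\[
\delta R_{sut}=(\delta g_{su}-g^a_s\delta B^a_{su})\xi_{ut}+\delta g^a_{su}\Gamma^a_{ut}=O(h^{-\frac12}|t-s|^{2\ga+\beta}).
\]
Since $2\ga+\beta>1$, Lemma \ref{lem:sew} completes the proof.
\end{proof}

The main example is $\xi^{ij}=\BB^{ij}_{01}-\frac12\mathbf 1_{\{i=j\}}$, which lies in the second chaos. We set
\[
F^{ij}_t=h^{2H}\sum_{t_k<t}\xi^{ij}_k=\sum_{t_k<t}\big(\BB^{ij}_{t_kt_{k+1}}-\tfrac12h^{2H}\mathbf 1_{\{i=j\}}\big)
\]
on the grid, and we interpolate linearly. Thus $\delta F_{st}=O(\ep|t-s|^\beta)$.

We also need a coarser partition. Given a multiple $\tau\le1$ of $h$, we write $\sum^{\tau,t}_{[u,v]}$ for the sum over the consecutive intervals $[u,v]$ into which the multiples of $\tau$ cut $[0,t]$. We call a family $\Upsilon_{st}$, indexed by grid points, \emph{negligible} if it is centered, polynomial and $\cF_{st}$-measurable, and if
\[
\|\Upsilon_{st}\|_2\le K\ep|t-s|^{\frac12+H},\qquad \Upsilon_{st}=O(\ep|t-s|^{\beta+\ga}).
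\]

\begin{lemma}\label{lem:neg}
Let $\Upsilon$ be negligible, $g=O(1)$ and $\delta g_{st}=O(|t-s|^\ga)$. Then $\sum^{\tau,t}_{[u,v]}g_u\Upsilon_{uv}=O(\ep\tau^\ka)$ for grid points $t$.
\end{lemma}

\begin{proof}
A last incomplete interval contributes $O(\ep\tau^{\beta+\ga})$. For multiples $r$ of $\tau$, let $S_r=\sum^{\tau,r}_{[u,v]}\Upsilon_{uv}$. Lemma \ref{lem:cor} gives $\|\delta S_{rr'}\|_p\le K_p\ep\tau^H|r'-r|^{1/2}$. By Kolmogorov's criterion and $|r'-r|\ge\tau$,
\[
\delta S_{rr'}=O(\ep\tau^H|r'-r|^\beta)=O(\ep\tau^\ka|r'-r|^{\beta+H-\ka}).
\]
As $\beta+H-\ka+\ga\ge1+\eta$, Young's inequality applies and gives the result.
\end{proof}

\begin{cor}\label{cor:coarse}
Let $g=(g_{ij})$ be controlled. Set $\Theta^n_t=\sum_{t_k<t}g_{t_k}\delta F_{t_kt_{k+1}}$ on the grid, where $g\,\delta F$ stands for $g_{ij}\delta F^{ij}$, and interpolate linearly. Then
\begin{equation}\label{coarse}
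\Theta^n_t=O(\ep),\qquad \Theta^n_t=\sum\nolimits^{\tau,t}_{[u,v]}g_u\,\delta F_{uv}+O(\ep\tau^\ka).
\end{equation}
\end{cor}

\begin{proof}
Here $c_a(\xi^{ij})=0$ and $\Gamma$ is odd in $B$, so $h^{2H}\Gamma$ is negligible. For grid points $t$, the first bound is Proposition \ref{prop:sum}. For the second, apply \eqref{sum} on each $[u,v]$ and use Lemma \ref{lem:neg}. The interpolation adds only $O(h^{2\ga})$.
\end{proof}

\subsection{A limit theorem}
A variable $X$ in the second chaos is a centered quadratic form, associated with a symmetric Hilbert--Schmidt operator $A$ on the Gaussian space of $B$. We have $\E X^2=2\|A\|_\hs^2$.

\begin{lemma}\label{lem:op}
If $a_k$ are constants with $|a_k|\le1$, the operator $A$ of $\sum_{k<n}a_k\delta F^{ij}_{t_kt_{k+1}}$ satisfies $\|A\|_\hs\le K\ep$ and $\|A\|_\op\le K\ep h^{1/2}$.
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{lem:cor}. Let $\pi_k$ be the orthogonal projection onto the span of the increments inside $[t_k,t_{k+1}]$. By Lemma \ref{lem:cor},
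\[
\sum_k\|\pi_kx\|^2=\Big\langle x,\sum_k\pi_kx\Big\rangle\le K\|x\|\Big(\sum_k\|\pi_kx\|^2\Big)^{1/2}.
\]
Hence $\sum_k\|\pi_kx\|^2\le K\|x\|^2$. The operator $A_k$ of $\delta F^{ij}_{t_kt_{k+1}}$ equals $\pi_kA_k\pi_k$ and has norm at most $Kh^{2H}$. Therefore $|\langle Ax,x\rangle|\le Kh^{2H}\|x\|^2$, and $h^{2H}=\ep h^{1/2}$.
\end{proof}

\begin{prop}\label{prop:clt}
Let $g$ be a finite-dimensional, continuous, controlled process which is a function of $B$ and does not depend on $n$. Then $\ep^{-1}\Theta^n$ converges in law in $C([0,T])$ to $\int_0^\cdot g\,dW$, jointly with any random variable which is a function of $B$.
\end{prop}

\begin{proof}
We first treat $\ep^{-1}F$, for which the result is known \cite{NTU}, \cite[Proposition 9.1]{LT}. Its covariances converge to those of $W$ by Lemma \ref{lem:cor}, and it is tight by \eqref{xi}. By Lemma \ref{lem:op}, the operator $A$ of $\ep^{-1}F^{ij}_t$ satisfies $\|A^2\|_\hs\le Kh^{1/2}$. The multivariate fourth moment theorem \cite[Theorems 5.2.7 and 6.2.3]{NP} then gives $(\ep^{-1}F,B)\to(W,B)$ in law. Since $B$ does not vary with $n$, the convergence is joint with any function of $B$.

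Fix $\tau_0\in(0,1)$ and choose multiples $\tau$ of $h$ which tend to $\tau_0$. The sum in \eqref{coarse}, divided by $\ep$, converges in the same sense to $\int_0^\cdot g_{\tau_0\lfloor s/\tau_0\rfloor}\,dW_s$. As $\tau_0\to0$, this integral tends to $\int_0^\cdot g\,dW$ uniformly in probability, by Doob's inequality conditionally on $B$. The normalized error in \eqref{coarse} is $O(\tau^\ka)$, uniformly in $n$. The result follows.
\end{proof}

\section{The Euler scheme as a branched rough path}\label{sec:lin}

In this section and the next, $b\in C^2_b$ and $V\in C^4_b$.

\subsection{The discrete driver}
Define
\[
\bX_{t_kt_{k+1}}=\big(h,\ \delta B^i_{t_kt_{k+1}},\ \tfrac12h^{2H}\mathbf 1_{\{i=j\}},\ 0,\ 0\big),
\]
and extend $\bX$ to all pairs of grid points by $\bX_{st}=\bX_{su}\star\bX_{ut}$. We write $\nu^n_{st}$ and $C^n_{sut}$ for the corresponding maps. The scheme \eqref{scheme} reads $\delta y^n_{t_kt_{k+1}}=\nu^n_{t_kt_{k+1}}(y^n_{t_k})$.

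\begin{lemma}\label{lem:X}
We have $\bB_{st}-\bX_{st}=(0,0,\delta F^{ij}_{st},Z^{ijl}_{st},\tilde Z^{ijl}_{st})$, where $Z$ and $\tilde Z$ are negligible. Moreover $|\bX_{st}|=O(|t-s|^\ga)$.
\end{lemma}

\begin{proof}
The entries up to level $2$ are read off the definition of $\star$, which also gives
\[
\delta Z^{ijl}_{sut}=\delta F^{ij}_{su}\delta B^l_{ut}+\delta B^i_{su}\delta F^{jl}_{ut},\qquad
\delta\tilde Z^{ijl}_{sut}=\delta B^i_{su}\delta F^{jl}_{ut}+\delta B^j_{su}\delta F^{il}_{ut}.
\]
On one step, $Z$ and $\tilde Z$ are sums of third-order integrals, whose $L^2$ norm is at most $Kh^{3H}=K\ep h^{\frac12+H}$. Both are odd in $B$, hence centered. So Lemma \ref{lem:ssew} applies with the constant $K\ep$. The last claim holds because $\ep|t-s|^\beta\le K|t-s|^{2\ga}$ when $t-s\ge h$.
\end{proof}

\subsection{Linearization of the error}
By Proposition \ref{prop:exact}, the process $g_{ij}=\Psi V_{ij}(y)$ is controlled. From now on $\Theta^n$ is the weighted sum of Corollary \ref{cor:coarse} with this weight.

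\begin{theorem}\label{thm:lin}
We have $y_t-y^n_t=\Phi_t\Theta^n_t+O(\ep^{1+\ka/3})$, uniformly in $t\in[0,T]$.
\end{theorem}

\begin{proof}
Within one step, $y$, $y^n$, $\Phi$ and $\Theta^n$ vary by $O(h^\ga)$, and $h^\ga\le\ep^{1+\ka}$. So it suffices to consider grid points. Let $e=y-y^n$, and let $\tau$ be the smallest multiple of $h$ with $\tau\ge\ep^{1/3}$.

We shall impose finitely many conditions of the form $G\tau^a\le\frac12$, with $a>0$ fixed. The variables $G$ involved are polynomials in those obtained above, and they do not depend on the index $N$ below. Since the coefficients are bounded, $e=O(n)$. By \eqref{G}, the theorem therefore holds on the event where one of these conditions fails, and we work outside this event. In particular, for $t-s\le\tau$ we may use Lemma \ref{lem:C} for both $\bB$ and $\bX$, with $\sigma=t-s$ and $\rho=G|t-s|^\ga$.

Fix $N\le n$ and put $\bar e=\max_{k<N}|e_{t_k}|$. In Steps 1 and 2, $s<u<t\le t_N$ are grid points with $t-s\le\tau$.

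\smallskip\noindent\emph{Step 1: Comparison of the remainders.}
Let $R_{st}=\delta y_{st}-\nu_{st}(y_s)$, $R^n_{st}=\delta y^n_{st}-\nu^n_{st}(y^n_s)$ and $D=R-R^n$. We claim that
\begin{equation}\label{D}
D_{st}=O\big((\ep+\bar e)|t-s|^\mu\big).
\end{equation}
Write $\nu=\nu_{ut}$ and $\nu^n=\nu^n_{ut}$. By \eqref{dR}, $\delta D_{sut}$ is the sum of the following five terms, which we bound with Lemma \ref{lem:C}, Proposition \ref{prop:exact} and Lemma \ref{lem:X}:
\begin{align*}
C_{sut}(y_s)-C^n_{sut}(y_s)&=O(\ep|t-s|^{2\ga+\beta}),\\
C^n_{sut}(y_s)-C^n_{sut}(y^n_s)&=O(\bar e|t-s|^\theta),\\
(\nu-\nu^n)(y_u)-(\nu-\nu^n)(y_u-R_{su})&=O(\ep|t-s|^\theta),\\
\nu^n(y_u)-\nu^n(y_u-R_{su})-\nu^n(y^n_u)+\nu^n(y^n_u-R_{su})&=O(\bar e|t-s|^\theta),\\
\nu^n(y^n_u-R^n_{su})-\nu^n(y^n_u-R_{su})&=O(\tau^\ga|D_{su}|).
\end{align*}
The first line uses the bounds on the derivatives of $C$ at levels $2$ and $3$. Since $R^n$ vanishes on single steps, we also have
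\[
\sum_{s\le t_k<t}|D_{t_kt_{k+1}}|=O(h^{\theta-1}|t-s|)=O(\ep|t-s|^\mu).
\]
Let $\|D\|$ be the maximum of $|D_{st}|/|t-s|^\mu$ over the pairs under consideration. Lemma \ref{lem:sew} yields $\|D\|\le G(\ep+\bar e)+G\tau^\ga\|D\|$. We impose $G\tau^\ga\le\frac12$ and obtain \eqref{D}.

\smallskip\noindent\emph{Step 2: The error on one block.}
By definition, $e_t=e_s+\nu_{st}(y_s)-\nu^n_{st}(y^n_s)+D_{st}$. Put
\[
\zeta_{st}=(\nu_{st}-\nu^n_{st})(y_s)=V_{ij}(y_s)\delta F^{ij}_{st}+V_{ijl}(y_s)Z^{ijl}_{st}+\tilde V_{ijl}(y_s)\tilde Z^{ijl}_{st}.
\]
Taylor's formula and $\|\nu_{st}-\nu^n_{st}\|_{C^2_b}=O(\ep)$ give $\nu^n_{st}(y_s)-\nu^n_{st}(y^n_s)=\partial\nu_{st}(y_s)e_s+O((\ep+\bar e)\bar e)$. Together with \eqref{D} and Proposition \ref{prop:exact}, this shows that
\begin{equation}\label{block}
\Psi_te_t-\Psi_se_s=\Psi_t\zeta_{st}+O\big((\ep+\bar e)(\tau^\mu+\bar e)\big).
\end{equation}
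Moreover $\Psi_t=\Psi_s(\id-\partial V_a(y_s)\delta B^a_{st})+O(|t-s|^{2\ga})$. Hence
\begin{equation}\label{zeta}
\Psi_t\zeta_{st}=g_s\,\delta F_{st}+\tilde g_s\Upsilon_{st}+O(\ep\tau^{2\ga+\beta}).
\end{equation}
Here $\Upsilon=(\delta B\otimes\delta F,Z,\tilde Z)$ is negligible, and $\tilde g$ is the product of $\Psi$ with $C^1_b$ functions of $y$.

\smallskip\noindent\emph{Step 3: Conclusion.}
Sum \eqref{block} over the at most $K/\tau$ blocks of $[0,t_N]$, and use \eqref{zeta}, Lemma \ref{lem:neg} and \eqref{coarse}. Provided that $\bar e\le\tau^2$, we get
\begin{equation}\label{close}
\Psi_{t_N}e_{t_N}=\Theta^n_{t_N}+O\big(\tau^\ka(\ep+\bar e)\big).
\end{equation}
In that case $|e_{t_N}|\le G_1\ep+G_1\tau^\ka\bar e$, for a variable $G_1=O(1)$ which does not depend on $N$. We impose $G_1\tau^\ka\le\frac12$, which also gives $2G_1\ep\le2G_1\tau^3\le\tau^2$. Starting from $e_0=0$, induction on $N$ shows that $|e_{t_N}|\le2G_1\ep\le\tau^2$ for all $N$. So \eqref{close} holds for all $N$ with $\bar e=O(\ep)$, and this is the assertion.
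\end{proof}

\section{Rates of convergence and asymptotic error distribution}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (iii)]
Part (i) follows from Theorem \ref{thm:lin} and \eqref{coarse}. The convergence in law in (iii) follows from Theorem \ref{thm:lin} and Proposition \ref{prop:clt}. By (i), the expectations of continuous functionals of polynomial growth converge as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
By Theorem \ref{thm:lin} and \eqref{G}, it is enough to bound $\Theta^n$ on the grid. The idea is that the weight $g$ is almost determined by a few Gaussian variables, and that these hardly affect $F$. Let $n'=\lfloor n^{1/4}\rfloor$, and let $\mathcal G$ be generated by the increments of $B$ on the grid with $n'$ steps. Primes will refer to that grid.

\smallskip\noindent\emph{Step 1: Approximation of the weight.}
We show that there are $a\in(0,\frac14]$ and $\mathcal G$-measurable processes $\hat g$ such that, almost surely, $\sup_t|g_t-\hat g_t|\le n^{-a}$ for large $n$. Let $\tau'$ be a multiple of $h'$ of order $(\ep')^{1/2}$, and let $v_l=l\tau'$. The matrices $M_l=\id+\partial\nu^{n'}_{v_lv_{l+1}}(y^{n'}_{v_l})$ are $\mathcal G$-measurable. By part (i), Lemma \ref{lem:X} and Proposition \ref{prop:exact},
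\[
\Psi_{v_{l+1}}M_l\Phi_{v_l}=\id+O\big((\tau')^\theta+\ep'\big).
\]
There are at most $K/\tau'$ such factors, and $((\tau')^\theta+\ep')/\tau'$ is bounded by a negative power of $n$. By \eqref{G}, the product $\hat\Phi_l=M_{l-1}\cdots M_0$ is eventually within a negative power of $n$ of $\Phi_{v_l}$, uniformly in $l$. On $[v_l,v_{l+1})$ we take $\hat g_{ij}=\hat\Phi_l^{-1}V_{ij}(y^{n'}_{v_l})$, or $0$ if $\hat\Phi_l$ is singular. The claim follows from part (i) and the H\"older continuity of $g$.

\smallskip\noindent\emph{Step 2: Conditioning.}
Let $\pi$ be the orthogonal projection onto the span of the $mn'$ increments which generate $\mathcal G$. Define $F^\perp$ by replacing the operator $A$ of each $F^{ij}_t$ with $(\id-\pi)A(\id-\pi)$. Then $F^\perp$ is independent of $\mathcal G$. The two operators differ by an operator of rank at most $2mn'$, so Lemma \ref{lem:op} gives
\[
\|F_t-F^\perp_t\|_2\le K\ep h^{1/2}\sqrt{n'}\le K\ep n^{-3/8}.
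\]
A union bound then shows that $F_t-F^\perp_t=O(\ep n^{-1/4})$ on the grid. Take $\tau$ of order $n^{-a/2}$ in \eqref{coarse}, so that there are at most $Kn^{a/2}\le Kn^{1/8}$ blocks. Almost surely and uniformly on the grid,
\[
\Theta^n_t=\sum\nolimits^{\tau,t}_{[u,v]}\hat g_u\,\delta F^\perp_{uv}+o(\ep).
\]
Given $\mathcal G$, each coordinate $X$ of this sum lies in the second chaos. By Lemma \ref{lem:op}, its operator satisfies $\|A\|_\hs\le K\ep\|\hat g\|_\infty$ and $\|A\|_\op\le K\ep h^{1/2}\|\hat g\|_\infty$. We apply the inequality
\[
P\big(|X|>2\|A\|_\hs\sqrt x+2\|A\|_\op x\big)\le2e^{-x},
\]
see \cite[Example 2.12]{BLM}, conditionally on $\mathcal G$ and with $x=3\log n$. A union bound over the grid and the Borel--Cantelli lemma give $\sup_t|\Theta^n_t|\le K(1+\|g\|_\infty)\,\ep\sqrt{\log n}$ for all large $n$.
\end{proof}

\section{Expansion of the weak error}\label{sec:weak}

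In this section $b,V,f\in C^\infty_b$. We identify vector fields with first-order differential operators. A family of random operators is said to be $O(a)$ if there is $r_0$ such that, for every $r$, its norm from $C_b^{r+r_0}$ to $C^r_b$ is $O(a)$. These bounds multiply under composition.

\subsection{Conjugation by the flow}
Let $P_{st}\varphi=\varphi\circ\phi_{st}$, so that $P_{st}=P_{su}P_{ut}$. We use two standard facts on smooth rough flows \cite[Chapters 10 and 11]{FV}, which hold in each $C^r_b$.

First, $\phi_{st}^{\pm1}-\mathrm{id}$ is bounded by a constant when $\omega(s,t)\le c$. Thus $P^{\pm1}_{st}=O(1)$ by \eqref{cll}. Second, $\phi_{st}^{\pm1}$ equals its Taylor expansion in the iterated integrals of $(t,B)$ of order at most $q$, up to $O(|t-s|^{(q+1)\ga})$. In particular $P^{\pm1}_{st}=\id\pm\delta B^a_{st}V_a+O(|t-s|^{2\ga})$.

For a differential operator $\cD$ with coefficients in $C_b^\infty$, it follows that the process
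\[
\cD(s)=P_{0s}\cD P_{0s}^{-1}
\]
is controlled, with derivatives $[V_a,\cD](s)$.

Let $S_k(z)=z+\nu^n_{t_kt_{k+1}}(z)$ be one step of the scheme, and let $Q_k\varphi=\varphi\circ S_k$. We expand $\varphi\circ\phi_{t_kt_{k+1}}^{-1}\circ S_k$ to order four and sort the terms by their scaling in $h$. The terms of degree $H$, and the pure drift terms of degree $1$, cancel. We obtain
\begin{equation}\label{local}
Q_kP_{t_kt_{k+1}}^{-1}-\id=-\delta F^{ij}_{t_kt_{k+1}}V_{ij}+h^{3H}\Xi^3_k+h^{4H}\Xi^4_k+h^{1+H}\Xi^b_k+O(h^\lambda).
\end{equation}
Each $\Xi$ is a finite sum of deterministic differential operators multiplied by polynomial $\cF_{01}$-measurable variables, and the index $k$ has the same meaning as for $\xi_k$. The operators $\Xi^3$ and $\Xi^b$ are odd in $B$, while $\Xi^4$ is even. Only $\Xi^b$ involves $b$. All three have order at most two, because the expansion of $\phi_{t_kt_{k+1}}^{-1}\circ S_k-\mathrm{id}$ starts at degree $2H$. Extending $c_a$ by linearity, we set
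\[
\cL_3=[V_a,c_a(\Xi^3)],\qquad\cL_4=\E\,\Xi^4 .
\]

Fix $t\in[t_N,t_{N+1})$. For times $s_1\le\dots\le s_l$ in $[0,t]$, write
\[
\langle\cD_1(s_1)\cdots\cD_l(s_l)\rangle=\big(P_{0s_1}\cD_1P_{s_1s_2}\cdots\cD_lP_{s_lt}f\big)(y_0).
\]
If the times are not increasing, the factors are first put in chronological order. These variables are $O(1)$, and they are continuous in the times as long as the order is preserved. Note that $\langle\cD(s)\rangle=\cD(f\circ\phi_{st})(y_s)$.

\begin{prop}\label{prop:dyson}
Write $\Delta F_k=\delta F_{t_kt_{k+1}}$, and let $\alpha,\alpha'$ range over pairs of indices. There is $a>0$ such that
\begin{align*}
f(y^n_t)-f(y_t)={}&\sum_{j<k<N}\Delta F^\alpha_j\Delta F^{\alpha'}_k\langle V_\alpha(t_j)V_{\alpha'}(t_k)\rangle-\sum_{k<N}\Delta F^\alpha_k\langle V_\alpha(t_k)\rangle\\
&+h^{4H}\sum_{k<N}\langle(\cL_3+\cL_4)(t_k)\rangle+O(\ep^2h^a).
\end{align*}
\end{prop}

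\begin{proof}
Let $\cA_k=P_{0t_k}Q_kP_{0t_{k+1}}^{-1}-\id$, which is the conjugate of \eqref{local} by $P_{0t_k}$. Let $\cA'_k=-\Delta F^\alpha_kV_\alpha(t_k)$. We apply Proposition \ref{prop:sum} to the coefficients of $\Xi^3$, $\Xi^4-\E\,\Xi^4$ and $\Xi^b$. For grid points $u<v$, it gives
\begin{equation}\label{A}
\sum_{u\le t_k<v}\cA_k=\sum_{u\le t_k<v}\big(\cA'_k+h^{4H}(\cL_3+\cL_4)(t_k)\big)+O(\ep^2h^a|v-u|^\beta).
\end{equation}
Indeed, the errors are of orders $h^{3H-\frac12}$, $h^{4H-\frac12}$, $h^{2H}+h^{\frac12+H}$ and $h^{\lambda-1}$. Each of these exponents exceeds $4H-1$, and $\ep^2=h^{4H-1}$.

On the grid we have $|v-u|^\beta\le h^{-2\eta}|v-u|^{\frac12+\eta}$. With $\bar\ep=\ep h^{-2\eta}$, Proposition \ref{prop:sum} and \eqref{A} therefore give
\begin{equation}\label{Ayoung}
\sum_{u\le t_k<v}\cA'_k=O(\bar\ep|v-u|^{\frac12+\eta}),\qquad\sum_{u\le t_k<v}(\cA_k-\cA'_k)=O(\ep\bar\ep|v-u|^{\frac12+\eta}).
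\end{equation}
Let $\cA^{(l)}_{uv}$ be the sum of $\cA_{k_1}\cdots\cA_{k_l}$ over $u\le t_{k_1}<\dots<t_{k_l}<v$. For $l\ge2$ it vanishes on single steps, and $\delta\cA^{(l)}_{urv}=\sum_{0<i<l}\cA^{(i)}_{ur}\cA^{(l-i)}_{rv}$. By Lemma \ref{lem:sew} and induction, $\cA^{(l)}_{uv}=O(\bar\ep^{\,l}|v-u|^{l(\frac12+\eta)})$. By \eqref{Ayoung} and Young's inequality, replacing $\cA$ with $\cA'$ in $\cA^{(2)}$ costs $O(\bar\ep^{\,3})$.

Now put $\Pi_k=(\id+\cA_0)\cdots(\id+\cA_{k-1})=Q_0\cdots Q_{k-1}P_{0t_k}^{-1}$. For every $L$,
\[
\Pi_N=\id+\sum_{l=1}^L\cA^{(l)}_{0t_N}+\sum_{k<N}\Pi_k\,\cA_k\,\cA^{(L)}_{t_{k+1}t_N}.
\]
Each $\Pi_k$ is a composition operator, so it does not increase the supremum norm. When applied to $P_{0t}f$, the last sum is thus $O(n\bar\ep^{\,L})$, and this is $O(\bar\ep^{\,3})$ for $L$ large. Finally,
\[
(\Pi_NP_{0t}f)(y_0)=f\big(\phi_{t_Nt}(y^n_{t_N})\big)=f(y^n_t)+O(h^{2\ga}).
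\]
By our choice of $\eta$, both $\bar\ep^{\,3}$ and $h^{2\ga}$ are at most $\ep^2h^a$ for some $a>0$. The result now follows from \eqref{A}.
\end{proof}

\subsection{Integration by parts}
For an interval $I=[u,v]$, write $B^a_I=\delta B^a_{uv}$. The Cameron--Martin path of this variable has $a$-th coordinate
\[
\psi_I(r)=\E[B^1_rB^1_I]=\tfrac12\big(|r-u|^{2H}-|r-v|^{2H}\big)+\text{const}.
\]
It is monotone on each of the three intervals determined by $u$ and $v$, and so
\begin{equation}\label{psi}
\int_\R|\psi_I'|=2|I|^{2H},\qquad\int_\R\psi_I'=0.
\end{equation}
Shifting $B$ by such a path translates its lift \cite[Section 15.8]{FV}. By Duhamel's formula, the derivative of $P_{ss'}$ in this direction is $\int_s^{s'}P_{sr}V_aP_{rs'}\psi_I'(r)\,dr$. So differentiation inserts a factor $V_a(r)$ into a bracket $\langle\cdots\rangle$.

All brackets lie in every $L^p$, and we may apply Gaussian integration by parts repeatedly. Denoting the Wick product by $\diamond$, we get
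\begin{equation}\label{ibp}
\E\big[(B^{a_1}_{I_1}\diamond\dots\diamond B^{a_q}_{I_q})\langle\cdots\rangle\big]=\int_{[0,t]^q}\E\langle\cdots V_{a_1}(r_1)\cdots V_{a_q}(r_q)\rangle\prod_{i=1}^q\psi_{I_i}'(r_i)\,dr_i .
\end{equation}
By \eqref{psi}, this is at most $K\prod_i|I_i|^{2H}$ in absolute value.

The dyadic piecewise linear approximations of $\BB_{01}$ give the series
\begin{equation}\label{dyadic}
\xi^{ij}=\sum_{l\ge0}\ \sum_{(I,I')\in\mathcal P_l}c_{II'}\,B^i_I\diamond B^j_{I'},
\end{equation}
which converges in $L^2$. Here $\mathcal P_0=\{([0,1],[0,1])\}$, with $c_{II'}=\frac12$. For $l\ge1$, $\mathcal P_l$ consists of the $2^l$ ordered pairs formed by the two halves of a dyadic interval of length $2^{1-l}$ in $[0,1]$. The coefficient $c_{II'}$ is $\frac12$ if $I$ is the left half, and $-\frac12$ otherwise. Since $H>\frac14$,
\begin{equation}\label{summable}
\sum_{l}\sum_{\mathcal P_l}|I|^{2H}|I'|^{2H}=\sum_l2^{l(1-4H)}<\infty .
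\end{equation}
Hence the function $w(x,x')=\sum_l\sum_{\mathcal P_l}c_{II'}\psi_I'(x)\psi_{I'}'(x')$ belongs to $L^1(\R^2)$, and its integral is zero.

Let $\mathsf T_{ij}(x,x')$ be the product of the operators $V_{ij}$, $V_i$, $V_j$, arranged in increasing order of the positions $0$, $x$, $x'$ respectively. We define
\[
\cL_1=\sum_{k\ge1}\E[\xi^\alpha_0\xi^{\alpha'}_k]\,V_\alpha V_{\alpha'},\qquad
\cL_2=-\sum_{i,j}\iint w(x,x')\,\mathsf T_{ij}(x,x')\,dx\,dx',\qquad\cL=\sum_{i=1}^4\cL_i .
\]
The third-order part of $\mathsf T_{ij}$ does not depend on the arrangement, so it disappears from $\cL_2$. Thus $\cL$ has order at most two.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We take expectations in Proposition \ref{prop:dyson}. We show that each of the three sums is bounded by $K\ep^2$, uniformly in $t$, and we compute its limit after division by $\ep^2$. The third sum is a Riemann sum, and it contributes $\int_0^t\E\langle(\cL_3+\cL_4)(s)\rangle\,ds$.

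\smallskip\noindent\emph{Step 1: The linear term.}
Insert \eqref{dyadic}, rescaled to $[t_k,t_{k+1}]$, into \eqref{ibp}. A change of variables gives
\[
\E\big[\Delta F^{ij}_k\langle V_{ij}(t_k)\rangle\big]=h^{4H}\iint w(x,x')\,\E\langle V_{ij}(t_k)V_i(t_k+hx)V_j(t_k+hx')\rangle\,dx\,dx',
\]
where $x$ and $x'$ are restricted by $t_k+hx,\,t_k+hx'\in[0,t]$. The integral is bounded. If $t_k\to s\in(0,t)$, it tends to $-\E\langle\cL_2(s)\rangle$ by dominated convergence. The linear term therefore contributes $\int_0^t\E\langle\cL_2(s)\rangle\,ds$.

\smallskip\noindent\emph{Step 2: The quadratic term.}
Expand $\Delta F_j$ and $\Delta F_k$ by \eqref{dyadic}. The product of two Wick monomials of degree two is the sum of a term with no contraction, four terms with one contraction, and its expectation.

By \eqref{ibp} and \eqref{summable}, the terms with no contraction add up to at most $K(nh^{4H})^2=K\ep^4$.

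Consider the terms with one contraction, between intervals $I$ and $I'$ of lengths $2^{-l}h\ge2^{-l'}h$. By \eqref{ibp}, each is at most $K(2^{-l}h)^{2H}(2^{-l'}h)^{2H}|\E[B^1_IB^1_{I'}]|$. There are at most $n2^l$ intervals $I$, and each interval occurs a bounded number of times in the expansion. The intervals $I'$ do not overlap, so \eqref{psi} gives $\sum_{I'}|\E[B^1_IB^1_{I'}]|\le2|I|^{2H}$. The total is therefore at most
\[
K\sum_{l\le l'}n2^l(2^{-l}h)^{4H}(2^{-l'}h)^{2H}\le K\ep^2h^{2H}.
\]

The remaining terms add up to
\[
h^{4H}\sum_{j<k<N}\E[\xi^\alpha_0\xi^{\alpha'}_{k-j}]\ \E\langle V_\alpha(t_j)V_{\alpha'}(t_k)\rangle .
\]
The covariances are summable by Lemma \ref{lem:cor}. Hence this expression is at most $K\ep^2$, and by dominated convergence it contributes $\int_0^t\E\langle\cL_1(s)\rangle\,ds$. Adding the three contributions gives \eqref{weak}.
\end{proof}

\begin{remark}\label{rem:L}
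Let $m=1$, and write $A=\partial V\,V$ and $\varrho(x)=\E[\delta B_{01}\delta B_{x,x+1}]$. Introduce the vector fields
\[
C_1=\partial^3V(V,V,V),\quad C_2=\partial^2V(V,A),\quad C_3=\partial V\,\partial^2V(V,V),\quad C_4=\partial V\,\partial V A .
\]
Using $\sum_{k\ge1}\varrho(k)=-\frac12$, the definitions above give
\begin{gather*}
\cL_1=\tfrac12\sum_{k\ge1}\varrho(k)^2A^2,\qquad\cL_2=-\tfrac18(C_1+2C_2-C_3),\qquad\cL_3=\tfrac14(C_1+C_2-2C_3),\\
\cL_4=\tfrac14A^2-\tfrac18(C_1+C_2-3C_3+3C_4).
\end{gather*}
Consequently $\cL=\frac14\sum_{k\in\mathbb Z}\varrho(k)^2\,A^2-\frac18C_2-\frac38C_4$.
\end{remark}

\section{Optimality of the results}\label{sec:sharp}

We keep the notation $\varrho(x)=\frac12(|x+1|^{2H}+|x-1|^{2H}-2|x|^{2H})$, and we recall that $\sum_{k\ge1}|\varrho(k)|=\frac12$.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
By Theorem \ref{thm:main} (iii), it suffices to show that $U_t$ is not almost surely zero. Since $g$ is continuous and $g_0\neq0$, this holds as soon as $\Sigma$ is positive definite.

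The processes $W^{ii}$, $W^{ij}+W^{ji}$ and $W^{ij}-W^{ji}$, for $i<j$, are pairwise uncorrelated. This follows from the independence of the coordinates of $B$, and from the invariance of its law under sign changes and permutations of them. The first two have variances $\frac12\sum_k\varrho(k)^2$ and $\sum_k\varrho(k)^2$ at time $1$.

Suppose that the third vanishes. Write $a_{st}=\BB^{ij}_{st}-\BB^{ji}_{st}$. Then $\sum_{k<M}a_{k,k+1}$ has variance $o(M)$, and by scaling so does $\sum_{k<M}a_{2k,2k+2}$. The same is then true for the sum of the variables
\[
a_{2k,2k+2}-a_{2k,2k+1}-a_{2k+1,2k+2}=\delta B^i_{2k,2k+1}\delta B^j_{2k+1,2k+2}-\delta B^j_{2k,2k+1}\delta B^i_{2k+1,2k+2}.
\]
But the asymptotic variance of this stationary sequence is
\[
2\sum_{k\in\mathbb Z}\big(\varrho(2k)^2-\varrho(2k+1)\varrho(2k-1)\big)\ge2\Big(1-\sum_{k\in\mathbb Z}\varrho(2k+1)^2\Big)\ge1,
\]
which is a contradiction.
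\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii) and (iii)]
Take $d=2$, $m=1$, $T=1$, $b=0$ and $y_0=0$. Let $V(x)=(1,\chi(x_1))$, where $\chi\in C^\infty_b$ and $\chi(u)=u$ on $[-1,1]$. For every $H$, the solution is $y_t=(B_t,\int_0^{B_t}\chi)$. The first coordinate of $y^n$ is $B$. On the event $\Omega_0=\{\sup_{[0,1]}|B|<1\}$, which has positive probability,
\begin{equation}\label{ex}
y_1-y^n_1=(0,\ep X_n),\qquad X_n=\ep^{-1}F_1=\frac1{2\ep}\sum_{k<n}\big((\delta B_{t_kt_{k+1}})^2-h^{2H}\big).
\end{equation}

\smallskip\noindent\emph{Step 1: Divergence for $H\le\frac14$.}
When $m=1$, Lemmas \ref{lem:cor} and \ref{lem:op} hold for all $H<\frac12$. As in Proposition \ref{prop:clt}, $X_n$ converges in law, jointly with $B$, to a nondegenerate Gaussian variable independent of $B$. If $H<\frac14$, then $\ep\to\infty$, and $|y^n_1|\to\infty$ in probability on $\Omega_0$. If $H=\frac14$, then $\ep=1$. A limit in probability of $X_n\mathbf 1_{\Omega_0}$ would be a function of $B$, which is impossible. This proves (iii).

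\smallskip\noindent\emph{Step 2: The weak error.}
Let $f(x)=1-\cos(x_2-\int_0^{x_1}\chi)$. Then $f(y_1)=0$ and $f(y^n_1)=1-\cos|y_1-y^n_1|$. By Theorem \ref{thm:main}, $\ep^{-2}\E f(y^n_1)\to\frac12\E|U_1|^2$. This limit is positive by part (i), since $V_{11}(0)=(0,1)$.

\smallskip\noindent\emph{Step 3: Correlations between different grids.}
Let $L=\lfloor N^{1/8}\rfloor$, and let $n,n'\in\{N+1,\dots,N+L\}$. Set $\varpi(x)=\sum_{k\in\mathbb Z}\varrho(x-k)^2$, which is continuous and $1$-periodic. Since $n'/n\to1$, self-similarity gives
\[
\E[X_nX_{n'}]=\tfrac12(nn')^{2H-\frac12}\sum_{j<n}\sum_{k<n'}\E\big[\delta B_{\frac jn,\frac{j+1}n}\delta B_{\frac k{n'},\frac{k+1}{n'}}\big]^2=\frac1{2n}\sum_{j<n}\varpi\Big(\frac{jn'}n\Big)+o(1)
\]
as $N\to\infty$, uniformly in $n$ and $n'$. If $n\neq n'$, the points $jn'/n$ are equidistributed modulo $1$ over the multiples of $\gcd(n,n')/n\le L/N$. So the covariances tend to $\frac12\int_0^1\varpi$, while the variances tend to $\frac12\varpi(0)$.

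The Fourier transform $\hat\varrho(\zeta)$ is a positive multiple of $(1-\cos\zeta)|\zeta|^{-1-2H}$. The Fourier coefficients of $\varpi$ are proportional to the values of $\hat\varrho*\hat\varrho$, so they are all positive. Hence $\varpi(0)>\int_0^1\varpi$. It follows that $\|X_n-X_{n'}\|_2$ is bounded away from zero for $n\ne n'$ and $N$ large.

\smallskip\noindent\emph{Step 4: The almost sure error.}
Let $(Y_n)$ be a centered Gaussian vector with the same covariance as $(X_n)_{N<n\le N+L}$. By Sudakov's inequality and Gaussian concentration \cite[Theorems 13.4 and 5.8]{BLM}, there is $c>0$ such that $P(\max_nY_n\le x+1)\to0$ for $x=c\sqrt{\log N}$.

Let $\sigma$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The function $\varphi(z)=\prod_n\sigma(z_n-x)$ has second partial derivatives bounded by a constant. If $A_n$ is the operator of $X_n$, the interpolation bound of \cite[Theorem 6.1.2]{NP} and Lemma \ref{lem:op} give
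\[
|\E\varphi(X)-\E\varphi(Y)|\le KL^2\max_{n,n'}\|A_nA_{n'}\|_\hs\le KL^2N^{-1/2}\longrightarrow0 .
\]
Therefore $P(\max_nX_n\le x)\to0$. By Fatou's lemma, $\limsup_nX_n/\sqrt{\log n}\ge c$ almost surely. In view of \eqref{ex}, the upper limit \eqref{as} is positive almost surely on $\Omega_0$.
\end{proof}

\end{document}
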